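# The diagonal Hotelling statistic in arbitrary dimension: a sharp Berry–Esseen bound, power, and non-Gaussian data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Li found the null limit of the Srivastava–Du statistic for Gaussian data under two growth conditions on the dimension. We remove both conditions for their recentred statistic. Its worst-case Kolmogorov error, over all dimensions and covariance matrices, has exact order $n^{-1/2}$. This rate depends on a cancellation between numerator and denominator, and it fails if the estimated normalization is replaced by the true one. We also approximate the power function uniformly over all alternatives, with the sharp error $n^{-1/4}$. Finally, we remove Gaussianity and give data-driven critical values.

## 1. Setting and previous results

Let $X_1,\dots,X_n\in\mathbb R^p$ be i.i.d. with mean $\mu$ and covariance $\Sigma$. We assume that $D=\operatorname{diag}\Sigma$ is invertible, but $\Sigma$ may be singular. Let $R=(r_{ij})$ be the correlation matrix, with eigenvalues $\lambda_1\ge\dots\ge\lambda_p$. Put $F=\|R\|_{\mathrm F}\ge\sqrt p$.

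Let $\hat D$ be the diagonal of the sample covariance matrix with divisor $n$, and let $\hat R$ be the sample correlation matrix. Define
$$\hat F^2=\operatorname{tr}\hat R^2-\frac{p(p-1)}{n-1},\qquad T=\frac{n\bar X^\top\hat D^{-1}\bar X-\frac{pn}{n-3}}{\sqrt2\,\hat F},\qquad T_{SD}=\frac{n\bar X^\top\hat D^{-1}\bar X-\frac{p(n-1)}{n-3}}{\sqrt{2\big(\hat F^2-\frac p{n-1}\big)}}.$$
We have $\hat F^2\ge p/(n-1)$, because $\hat R$ has trace $p$ and rank at most $n-1$. The statistic $T$ is called $T_{p,1}$ in [1].

With independent standard normal variables $\xi_k$, put
$$Q_R=\frac1{\sqrt2F}\sum_{k=1}^p\lambda_k(\xi_k^2-1).$$
If $\lambda_k/F\to\rho_k$ for each $k$, then, as shown in [1],
$$Q_R\Rightarrow\Big(1-\sum_k\rho_k^2\Big)^{1/2}\xi_0+\frac1{\sqrt2}\sum_k\rho_k(\xi_k^2-1).\tag{1}$$

**Results for these statistics.** Srivastava and Du [2] and Srivastava [3] obtained normal limits when $\operatorname{tr}R^k\asymp p$ for $k\le4$. The most general result I know is that of Jiang and Li [1]. For centred Gaussian data with $\lambda_k/F\to\rho_k$, they prove that $T$ and $T_{SD}$ have the limit (1), and that $\hat F/F\to1$, provided
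$$p=o(nF)\quad\text{and}\quad p=o(n^a)\ \text{ for some }a.\tag{2}$$
They dispense with (2) only when $R=I$ or $R$ is the all-ones matrix $J$. They give no rate, and they leave power and non-Gaussian data open.

**Results for related statistics.**

- Bias-corrected and leave-out scale-invariant statistics have normal limits under weak dependence [4–6]. In [6] the dimension may be arbitrarily large.
- Chi-square-type mixture approximations to scale-invariant statistics are studied in [7].
- Wang and Xu [8] treat arbitrary covariances and non-Gaussian data for the Chen–Qin statistic, which is not scale-invariant. See also [9].
- Limits of the form (1) and wild bootstraps were recently obtained for spatial-sign statistics [10, 11]. The statistic in [11] is diagonally standardized, and the data there are elliptical.

To my knowledge, none of these works gives the uniform rates below. Nor do I know a previous result combining scale invariance, arbitrary correlation and unrestricted dimension without a structural model for the data.

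## 2. New results

Write $d_K$ for the Kolmogorov distance between the laws of two random variables.

**Theorem 1 (null law).** Let the data be Gaussian with $\mu=0$. There are absolute constants $c,C,n_0>0$ such that the following hold for $n\ge n_0$.

(a) For every $p\ge1$,
$$c\,n^{-1/2}\le\sup_\Sigma d_K(T,Q_R)\le C\,n^{-1/2}.$$

(b) For every $p$ and $\Sigma$, $\ \mathbb E|\hat F^2/F^2-1|\le Cn^{-1/2}$.

(c) Along any sequence with $n\to\infty$, we have $d_K(T_{SD},Q_R)\to0$ if and only if $p=o(nF)$.

(d) The statistic $T\hat F/F$, which uses the true normalization, satisfies $\sup_{p,\Sigma}d_K(T\hat F/F,Q_R)\ge c\,n^{-1/4}$.

Thus the conclusions of [1] for $T$ and $\hat F$ need only $n\to\infty$. For $T_{SD}$, the first condition in (2) is necessary and the second is superfluous.

**Theorem 2 (power).** Let the data be Gaussian. Put $\delta=\sqrt nD^{-1/2}\mu$ and let $Z\sim N_p(\delta,R)$. For all $n\ge n_0$ and all $p,\Sigma,\mu,x$,
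$$\Big|\mathbb P(T>x)-\mathbb P\big(|Z|^2-p>\sqrt2Fx\big)\Big|\le C(1+|x|)^{1/2}n^{-1/4}.$$
For each fixed $x\ge0$, the supremum of the left side over $p,\Sigma,\mu$ is at least $cn^{-1/4}$ for large $n$.

**Two samples.** Take two independent Gaussian samples with a common covariance, and let $N=n_1+n_2$. Form the pooled $\hat D$ (with divisor $N$) and $\hat R$, and set
$$T^{(2)}=\frac{\frac{n_1n_2(N-1)}{N^2}(\bar X_1-\bar X_2)^\top\hat D^{-1}(\bar X_1-\bar X_2)-\frac{(N-1)p}{N-4}}{\sqrt{2\big(\operatorname{tr}\hat R^2-\frac{p(p-1)}{N-2}\big)}}.$$
This statistic has the representation (3) below, with $m=N-2$ and $\delta=\sqrt{n_1n_2/N}\,D^{-1/2}(\mu_1-\mu_2)$. Hence Theorems 1(a) and 2 hold for it with $n=N-1$.

The statistic $T_{p,2}$ printed in [1] has the leading factor $n_1n_2/(N-1)$ instead. That factor biases the numerator by order $p/N$, so it must be corrected once (2) is dropped.

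**Non-Gaussian data.** Now let $\mu=0$, and let $p$ and the law of $X_1$ depend on $n\to\infty$. By scale invariance we take all variances equal to one. For a fixed $K$, assume:

- **(A1)** $\max_j\mathbb EX_{1j}^4\le K$.
- **(A2)** $\mathbb E|\langle X_1,X_2\rangle|^3=o(\sqrt nF^3)$.
- **(A3)** Either every $X_{1j}$ has a density bounded by $K$, or $\log p=o(n)$.

Conditions (A1) and (A2) hold if $\mathbb E\langle u,X_1\rangle^4\le K(u^\top Ru)^2$ for all $u$. Indeed, diagonalizing $R$ and using Minkowski's inequality gives $\mathbb E\langle X_1,X_2\rangle^4\le K\,\mathbb E(X_1^\top RX_1)^2\le K^2F^4$. In particular, (A1)–(A3) hold for all log-concave laws in all dimensions.

Let $s_j^{ab}$ be the unbiased sample variance of coordinate $j$, omitting observations $a$ and $b$. Define an $n\times n$ matrix $\hat H$ with zero diagonal, and a statistic $T^\circ$, by
$$\hat H_{ab}=\sum_j\frac{X_{aj}X_{bj}}{s_j^{ab}}\quad(a\ne b),\qquad T^\circ=\frac{\mathbf 1^\top\hat H\mathbf 1}{\sqrt2\|\hat H\|_{\mathrm F}}.$$
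Up to a constant, the numerator is that of Park and Ayyala [4]. Let $\hat G$ be the conditional distribution function, given the data, of $g^\top\hat Hg/(\sqrt2\|\hat H\|_{\mathrm F})$, where $g\sim N(0,I_n)$ is independent of the data. A statistic is set to zero if one of its denominators vanishes.

**Theorem 3.** Assume (A1)–(A3).

(a) $d_K(T^\circ,Q_R)\to0$.

(b) $\sup_x|\hat G(x)-\mathbb P(Q_R\le x)|\to0$ in probability. Hence the p-value $1-\hat G(T^\circ)$ is asymptotically uniform.

(c) Suppose also that $\max_j\mathbb EX_{1j}^8\le K$, that $\operatorname{Var}|X_1|^2=o(nF^2)$, and that $p=o(nF)$. Then $d_K(T,Q_R)\to0$ and $d_K(T_{SD},Q_R)\to0$.

(d) In (c), the condition $p=o(nF)$ cannot be weakened to $p=O(nF)$, even for $T$.

Part (c) contains the one-sample theorem of [1]. Theorem 3 concerns the one-sample null hypothesis, and we claim no rate in it.

## 3. Gaussian tools

We write $\|\cdot\|_q$ for the $L^q$ norm, and $O_q(\varepsilon)$ for a random variable of $L^q$ norm at most $C\varepsilon$. In Sections 3–6, constants are absolute and $m=n-1$ is large. Put
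$$\Lambda^2=F^2-\lambda_1^2,\qquad \nu_j=(R^2)_{jj},\qquad\text{so that}\quad\sum_j\nu_j=F^2.$$

Let $Y$ be an $m\times p$ matrix with i.i.d. rows $Y_a\sim N(0,R)$ and with columns $y_j$. Let $Z\sim N(\delta,R)$ be independent of $Y$. Set
$$s_j=\frac{|y_j|^2}m,\quad w_j=\frac{m-2}{|y_j|^2},\quad e_j=w_j-1,\quad W=\operatorname{diag}(w_j),\quad E=W-I.$$
The usual Wishart representation gives, jointly in law,
$$\hat r_{ij}=\frac{\langle y_i,y_j\rangle}{|y_i||y_j|},\qquad T=\frac{\kappa\,(Z^\top WZ-p)}{\sqrt2\,\hat F},\qquad\kappa=\frac{m+1}{m-2}.\tag{3}$$

For fixed $q$, chi-square moments give $s_j-1=O_q(m^{-1/2})$ and $1/s_j=O_q(1)$. Together with
$$1/s=1-(s-1)+(s-1)^2/s,\tag{4}$$
they yield
$$\mathbb Ee_j=0,\qquad e_j=O_2(m^{-1/2}),\qquad e_j+s_j-1=O_2(1/m).\tag{5}$$

The first lemma is standard; compare [12].

**Lemma 1.** Let $f:\mathbb R^m\to\mathbb R$ be even with $\mathbb Ef(y_1)=0$, and let $|c_j|\le1$. Then $\|\sum_jc_jf(y_j)\|_2\le F\|f(y_1)\|_2$.

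*Proof.* The Hermite expansion $f=\sum f_k$ contains only even degrees $k\ge2$. By Mehler's formula,
$$0\le\mathbb Ef(y_i)f(y_j)=\sum_kr_{ij}^k\|f_k\|_2^2\le r_{ij}^2\|f\|_2^2.$$
Sum over $i,j$. ∎

Next define
$$\psi(\varepsilon)=\min\big\{\sqrt{\varepsilon/F},\ \varepsilon/\sqrt{F\Lambda}\big\},$$
omitting the second entry if $\Lambda=0$. This function is increasing, concave and subadditive. For a Gaussian vector $Z$ with any mean and any nonzero covariance $R$,
$$\sup_t\mathbb P\big(\big||Z|^2-t\big|\le\varepsilon\big)\le C\psi(\varepsilon).\tag{6}$$

To see this, we use the theorem of Götze, Naumov, Spokoiny and Ulyanov [13] that the density of $|Z|^2$ is at most $C(F\Lambda)^{-1/2}$, whatever the mean. This gives the second entry of $\psi$. Since probabilities are at most one, it also gives the first entry when $\Lambda\ge F/2$. If $\Lambda<F/2$, then $\lambda_1\ge F/2$, and we condition on all principal components but the first. The set of $z$ for which $\lambda_1z^2$ lies in a given interval of length $2\varepsilon$ has measure at most $2\sqrt{2\varepsilon/\lambda_1}$. This proves (6).

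**Subsequence principle.** The variables $Q_R$ have mean zero and variance one, and by (6) their distribution functions are uniformly Hölder continuous. So every sequence has a subsequence along which $Q_R\Rightarrow Q_\infty$, with a continuous limiting distribution function. By Pólya's theorem, to prove $d_K(V_n,Q_R)\to0$ it suffices to prove $V_n\Rightarrow Q_\infty$ along such subsequences.

We need a version of (6) in which the width of the interval depends on $Z$.

**Lemma 2.** Let $g$ be a standard Gaussian vector, let $AA^\top=R$, and put $Q=|\delta+Ag|^2$. Let $P$ and $P'\ne0$ be polynomials in $g$ of degree at most two. For all $t\in\mathbb R$ and $u\ge0$,
$$\mathbb P\big(|Q-t|\le|P|,\ |P'|\ge u\|P'\|_2\big)\le Ce^{-u/8}\psi(\|P\|_2).$$
In particular, $\mathbb P(|Q-t|\le|P|)\le C\psi(\|P\|_2)$.

*Proof.* Consider $S=g^\top Bg-\operatorname{tr}B+\ell^\top g+c_0$, with $B$ symmetric and
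$$\|S\|_2^2=2\|B\|_{\mathrm F}^2+|\ell|^2+c_0^2\le1/16.$$
Since $-\beta-\frac12\log(1-2\beta)\le2\beta^2$ for $|\beta|\le1/4$,
$$\mathbb Ee^S=e^{c_0-\operatorname{tr}B}\det(I-2B)^{-1/2}\exp\big(\tfrac12\ell^\top(I-2B)^{-1}\ell\big)\le C.$$
Under the probability measure with density proportional to $e^S$, the vector $g$ is Gaussian with covariance $(I-2B)^{-1}\succeq\frac23I$. So $\delta+Ag$ has covariance at least $\frac23R$. By monotonicity of eigenvalues, its parameters $F$ and $\Lambda$ are at least $2/3$ of the original ones. Thus (6) gives, for every $r>0$,
$$\mathbb E\big[e^S1\{|Q-t|\le r\}\big]\le C\psi(r).$$

Put $\varepsilon=\|P\|_2$; the case $\varepsilon=0$ follows from (6). The four polynomials $S_{\pm\pm}=\frac18(\pm P/\varepsilon\pm P'/\|P'\|_2)$ have $L^2$ norm at most $1/4$. Split the event according to $k=\lfloor|P|/\varepsilon\rfloor$. Its indicator is at most
$$\sum_{k\ge0}e^{-(k+u)/8}\,1\{|Q-t|\le(k+1)\varepsilon\}\sum_{\pm\pm}e^{S_{\pm\pm}}.$$
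Take expectations and use $\psi((k+1)\varepsilon)\le(k+1)\psi(\varepsilon)$. ∎

## 4. The estimator $\hat F$

**Lemma 3.** Let
$$L=\frac1m\sum_a\Big(Y_a^\top RY_a-\sum_j\nu_jY_{aj}^2\Big).$$
Then $L=O_2(F^2/\sqrt m)$, and
$$\hat F^2=F^2+2L+O_1(F^2/m),\qquad\hat F=F+L/F+O_1(F/m).$$

*Proof.* Consider the $m\times m$ matrix $M=\sum_j(y_jy_j^\top/|y_j|^2-I/m)$. Expanding the square gives
$$\hat F^2=\|M\|_{\mathrm F}^2+p/m,$$
and $p/m\le F^2/m$. By Lemma 1, $mM_{aa}=\sum_j(Y_{aj}^2/s_j-1)=O_2(F)$. So the diagonal of $M$ contributes $O_1(F^2/m)$.

For distinct $a,b,c$, put
$$h_{ab}=\langle Y_a,Y_b\rangle,\qquad k_{abc}=\sum_jY_{aj}Y_{bj}(Y_{cj}^2-1),\qquad\bar k_{ab}=\frac1m\sum_{c\ne a,b}k_{abc}.$$
Then $\|h_{ab}\|_2=F$ and $\|k_{abc}\|_2^2=2\sum_{i,j}r_{ij}^4\le2F^2$. The terms of $\bar k_{ab}$ are orthogonal, so $\bar k_{ab}=O_2(F/\sqrt m)$. By (4),
$$mM_{ab}=h_{ab}-\bar k_{ab}+\sum_jY_{aj}Y_{bj}\Big[\frac{(s_j-1)^2}{s_j}-\frac{Y_{aj}^2+Y_{bj}^2-2}m\Big].$$
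The last summand is an even function of $y_j$ with $L^2$ norm $O(1/m)$. It has mean zero because it is odd in $Y_{aj}$. By Lemma 1 the last sum is $O_2(F/m)$. Hence
$$(mM_{ab})^2=h_{ab}^2-2h_{ab}\bar k_{ab}+O_1(F^2/m).$$

It follows that $\hat F^2=\mathcal U+O_1(F^2/m)$, where $\mathcal U$ is the average of $\phi_{abc}=h_{ab}^2-2h_{ab}k_{abc}$ over distinct triples. Gaussian hypercontractivity gives $\|\phi_{abc}\|_2\le CF^2$. Also $\mathbb E\phi_{abc}=F^2$, and
$$\mathbb E[\phi_{abc}\mid Y_a]=Y_a^\top RY_a,\qquad\mathbb E[\phi_{abc}\mid Y_c]=F^2-2\sum_j\nu_j(Y_{cj}^2-1).$$
The formula for $Y_b$ is the same as for $Y_a$. So the linear term in the Hoeffding decomposition of $\mathcal U$ is $2L$. By Hoeffding's variance formula, this term is $O_2(F^2/\sqrt m)$ and the higher terms are $O_2(F^2/m)$. This proves the first expansion.

For the second, write $z=\hat F^2/F^2=1+\alpha+\beta$, with $\alpha=2L/F^2$ and $\beta=O_1(1/m)$. Then
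$$2\big|\sqrt z-1-\tfrac12(z-1)\big|=(\sqrt z-1)^2\le\min\{|z-1|,(z-1)^2\}\le4\alpha^2+2|\beta|=O_1(1/m).\qquad∎$$

The next lemma is the cancellation behind Theorem 1(a). Let $v$ be a top eigenvector of $R$ with $|v|^2=\lambda_1$, and put $R'=R-vv^\top$. Then $R'\succeq0$, $R'v=0$, $\|R'\|_{\mathrm F}=\Lambda$ and $R'_{jj}=1-v_j^2\in[0,1]$.

**Lemma 4.** The variable $\Gamma=\operatorname{tr}(ER')+\frac{\lambda_1}F(\hat F-F)$ satisfies $\mathbb E|\Gamma|\le C(\Lambda/\sqrt m+F/m)$.

*Proof.* By (5) and Lemma 1,
$$\operatorname{tr}(ER')=-\sum_j(1-v_j^2)(s_j-1)+O_2(F/m).$$
Together with Lemma 3, this gives
$$\Gamma=\frac1m\sum_a\big(Y_a^\top BY_a-\operatorname{tr}BR\big)+O_1(F/m),$$
where $B=B_1+B_2$ and
$$B_1=\frac{\lambda_1}{F^2}R-I,\qquad B_2=\operatorname{diag}(c_j),\qquad c_j=v_j^2-\frac{\lambda_1\nu_j}{F^2}.$$
The average has variance $2\|R^{1/2}BR^{1/2}\|_{\mathrm F}^2/m$. We show that this Frobenius norm is at most $3\Lambda$.

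The eigenvalues of $R^{1/2}B_1R^{1/2}$ are $\lambda_k(\lambda_1\lambda_k/F^2-1)$. The first has modulus $\lambda_1\Lambda^2/F^2\le\Lambda$, and the others have modulus at most $\lambda_k$. So this matrix has Frobenius norm at most $\sqrt2\Lambda$.

Since $R^2=\lambda_1vv^\top+R'^2$,
$$c_j=\frac{\Lambda^2}{F^2}v_j^2-\frac{\lambda_1}{F^2}(R'^2)_{jj}.$$
This is a difference of two numbers in $[0,\Lambda/F]$, because $R'^2\preceq\Lambda R'$. Therefore $\|R^{1/2}B_2R^{1/2}\|_{\mathrm F}^2=\sum_{i,j}r_{ij}^2c_ic_j\le\Lambda^2$. ∎

## 5. Proof of Theorem 1

Part (b) is immediate from Lemma 3.

**Upper bound in (a).** Put $\gamma=\kappa F/\hat F$ and $\omega=v^\top Wv/\lambda_1$. Both are functions of $Y$, and $\omega$ is a convex combination of the $w_j$. By (5) and Lemma 3,
$$\mathbb E|\omega-1|+\mathbb E|\gamma^{-1}-1|\le Cm^{-1/2}.$$
Let $\mathcal G=\{|\omega-1|\le\frac12,\ |\gamma^{-1}-1|\le\frac12\}$. Then
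$$\mathbb P(\mathcal G^c)+\mathbb E\big[1_{\mathcal G}(|\gamma-1|+|\gamma\omega-1|)\big]\le Cm^{-1/2}.\tag{7}$$

Write $Z=\xi v+Z'$, where $\xi\sim N(0,1)$ and $Z'\sim N(0,R')$ are independent. Since $v^\top Z'=0$,
$$\sqrt2FT=\gamma\omega\lambda_1\xi^2+2\gamma\xi\,v^\top EZ'+\gamma(Z'^\top WZ'-p).$$

Condition on $Y$, on the event $\mathcal G$, and replace $\xi$ by $\xi/\sqrt{\gamma\omega}$. By Pinsker's inequality, this changes the conditional law by at most $C|\gamma\omega-1|$ in total variation. The resulting variable is $|Z|^2-p+P$, where
$$P=2\sqrt{\gamma/\omega}\;\xi\,v^\top EZ'+\gamma\big(Z'^\top EZ'-\operatorname{tr}ER'\big)+(\gamma-1)\big(|Z'|^2-\operatorname{tr}R'\big)+P_0.$$
Using $\operatorname{tr}R'=p-\lambda_1$ and $1-1/\kappa=3/(m+1)$, the constant term is
$$P_0=\gamma\operatorname{tr}(ER')-(\gamma-1)\lambda_1=\gamma\Big(\Gamma-\frac{3\lambda_1\hat F}{(m+1)F}\Big).$$

By (5),
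$$\mathbb E(\xi\,v^\top EZ')^2=\mathbb E\,v^\top ER'Ev\le\Lambda\sum_jv_j^2\,\mathbb Ee_j^2\le CF\Lambda/m,$$
$$\mathbb E(Z'^\top EZ'-\operatorname{tr}ER')^2=2\sum_{i,j}(R'_{ij})^2\,\mathbb Ee_ie_j\le C\Lambda^2/m.$$
Also $\operatorname{Var}|Z'|^2=2\Lambda^2$. Let $\varepsilon(Y)=\mathbb E[P^2\mid Y]^{1/2}$. These bounds, (7), Lemma 4 and $\Lambda\le F$ give
$$\mathbb E[1_{\mathcal G}\,\varepsilon(Y)]\le C\big(\sqrt{F\Lambda/m}+F/m\big).$$

The events $\{|Z|^2+P\le t\}$ and $\{|Z|^2\le t\}$ can differ only if $\big||Z|^2-t\big|\le|P|$. Moreover, $(|Z|^2-p)/(\sqrt2F)$ has the law of $Q_R$. Apply Lemma 2 conditionally on $Y$, and then Jensen's inequality:
$$d_K(T,Q_R)\le Cm^{-1/2}+C\psi\big(\sqrt{F\Lambda/m}\big)+C\psi(F/m)\le Cm^{-1/2}.$$

**Lower bound in (a).** Take $R=J$. Then $Q_R\ge-1/\sqrt2$, $\hat F\le p$, and
$$T=\frac{\kappa p}{\sqrt2\hat F}(w_1Z_1^2-1).$$
So $T<-1/\sqrt2$ whenever $w_1Z_1^2<3/(m+1)$. Since $\mathbb P(w_1\le2)\ge\frac12$, this event has probability at least $cm^{-1/2}$.

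**Part (c).** By the definitions, part (b), and $p/m\le F^2/m$,
$$T_{SD}=\frac{\hat FT+p/(\sqrt2(m-2))}{\sqrt{\hat F^2-p/m}}=(1+o_P(1))\,T+(1+o_P(1))\frac p{\sqrt2\,nF}.$$
Pass to any subsequence along which $Q_R\Rightarrow Q_\infty$ and $p/(nF)\to\ell\in[0,\infty]$. By (a), $T_{SD}\Rightarrow Q_\infty+\ell/\sqrt2$; for $\ell=\infty$ this means divergence in probability. The limit has the law of $Q_\infty$ exactly when $\ell=0$.

**Part (d).** Take $R=(I+J)/2$. Write $Z_j=(\xi+\zeta_j)/\sqrt2$ and $y_j=(f+\eta_j)/\sqrt2$, where $\xi,\zeta_j\in\mathbb R$ and $f,\eta_j\in\mathbb R^m$ are independent standard Gaussians. Fix $m$ and let $p\to\infty$. Then $F/p\to1/2$ and $Q_R\Rightarrow(\xi^2-1)/\sqrt2$. The conditional law of large numbers gives
$$T\hat F/F\to\kappa\big[\bar w(\xi^2+1)-2\big]/\sqrt2,\qquad\bar w=\mathbb E[w_1\mid f].$$

By (5), $\bar w=1-\frac12(|f|^2/m-1)+O_2(1/m)$. The central limit theorem then gives $\mathbb P(\bar w\le1-m^{-1/2})\ge c$ for large $m$. If this event occurs and $\xi^2\le m^{-1/2}$, the displayed limit is below $-1/\sqrt2$. This happens with probability at least $cm^{-1/4}$, while $\mathbb P(Q_R<-1/\sqrt2)\to0$. The portmanteau theorem finishes the proof. ∎

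## 6. Proof of Theorem 2

**Upper bound.** Put $Q=|Z|^2$, $t=p+\sqrt2Fx$ and $\eta=|\delta|^2/F$. By (3), $T>x$ if and only if $Q+P>t$, where
$$P=Z^\top EZ-\sqrt2x(\hat F/\kappa-F).$$
So it suffices to bound $\mathbb P(|Q-t|\le|P|)$.

With $Z_0=Z-\delta$,
$$Z^\top EZ=\delta^\top E\delta+2\delta^\top EZ_0+\sum_je_j(Z_{0j}^2-1)+\sum_je_j.$$
By (5) and Lemma 1, the four terms have $L^2$ norms at most $Cm^{-1/2}$ times $|\delta|^2$, $\sqrt F|\delta|$, $F$ and $F$, respectively. By Lemma 3, $\varepsilon(Y)=\mathbb E[P^2\mid Y]^{1/2}$ therefore satisfies
$$\mathbb E\,\varepsilon(Y)\le CF(1+|x|+\eta)/\sqrt m.$$
If $\eta\le4(1+|x|)$, the claim follows from Lemma 2, applied conditionally on $Y$, and Jensen's inequality.

Suppose that $\eta>4(1+|x|)$. Then
$$\mathbb EQ-t\ge F\eta/2,\qquad\operatorname{Var}Q=2F^2+4\delta^\top R\delta\le5F^2\eta.$$
Hence $|Q-t|\le|P|$ forces either $|P|\ge F\eta/4$ or $|Q-\mathbb EQ|\ge F\eta/4$. The first event has probability at most $Cm^{-1/2}$ by Markov's inequality. For the second, apply Lemma 2 with $P'=Q-\mathbb EQ$ and $u=\sqrt{\eta/80}$. Its contribution is at most $Ce^{-c\sqrt\eta}\sqrt\eta\,m^{-1/4}\le Cm^{-1/4}$.

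**Lower bound.** Take $p=2$, $R=J$ and $\delta=(d,-d)$, with $d^2=1+\sqrt2x\ge1$. Then $Z=(\xi+d,\xi-d)$ and $Q-t=2\xi^2$. So the approximating probability is one.

Here $\hat F^2=4-2/m$, and $T\le x$ is equivalent to
$$w_1(\xi^2+d^2)\le1+\frac{x\hat F}{\sqrt2\kappa}=d^2+O(x/m).$$
For large $m$, this holds when $w_1\le1-m^{-1/2}$ and $\xi^2\le\frac12m^{-1/2}$. By (5) and the central limit theorem, that event has probability at least $cm^{-1/4}$. ∎

## 7. Proof of Theorem 3

Constants may now depend on $K$, and the weights $w$ are defined afresh. Let $H$ be the $n\times n$ matrix with zero diagonal and $H_{ab}=\langle X_a,X_b\rangle$ for $a\ne b$. Write $\Delta_c=I-\mathbb E_c$, where $\mathbb E_c$ integrates out observation $c$.

### 7.1 The weights

Let $s$ be the unbiased sample variance of $N\in\{n-2,n\}$ observations $x_1,\dots,x_N$ of one coordinate. For any $k\le N/2$, $s$ is the average, over permutations of the sample, of
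$$\bar V_k=\frac1k\sum_{i\le k}V_i,\qquad V_i=(x_{2i-1}-x_{2i})^2/2.$$
Here $V_i\ge0$, $\mathbb EV_i=1$ and $\mathbb EV_i^2\le2K$. Jensen's inequality gives $\mathbb Ee^{-tks}\le(1-t+Kt^2)^k$ for $t\ge0$. Taking $t=1/(4K)$ and $k=\lfloor N/2\rfloor$ yields
$$\mathbb P(s<1/2)\le e^{-cn}.\tag{8}$$

Fix a bounded $C^2$ function $\chi$ on $\mathbb R$, with two bounded derivatives, such that $\chi(s)=1/s$ for $s\ge1/2$. We define $w$ according to which alternative in (A3) holds.

- **If $\log p=o(n)$,** put $w=\chi(s)$. By (8) and a union bound, with probability tending to one, $w=1/s$ for all the full-sample and leave-two-out variances simultaneously.
- **If the densities are bounded,** put $w=1/s$. Now $\mathbb P(\bar V_k\le t)\le(C\sqrt{kt})^k$. For fixed $q$, take a fixed $k>4q$; Jensen's inequality then gives $\|1/s\|_{2q}\le C_q$ for large $n$.

In both cases we may replace every $1/s$ by $w$. Also in both cases, by (8) and Hölder's inequality, for fixed $q$ and large $n$,
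$$\|w-\chi(s)\|_q\le C_qe^{-c_qn}.\tag{9}$$

**Lemma 5.** For $c\ne c'$,
$$\|w-1\|_2\le Cn^{-1/2},\qquad\|\Delta_cw\|_2\le Cn^{-1},\qquad\|\Delta_c\Delta_{c'}w\|_2\le Cn^{-2}.$$

*Proof.* By (9) it suffices to treat $\chi(s)$. The first bound follows from $\|s-1\|_2\le Cn^{-1/2}$.

Write $s=s_0+\alpha_1+\alpha_2+\alpha_{12}$, where $s_0$ does not involve $x_1$ or $x_2$, and
$$\alpha_i=\frac{x_i^2-2x_i\tilde x}N,\qquad\tilde x=\frac1{N-1}\sum_{c\ge3}x_c,\qquad\alpha_{12}=-\frac{2x_1x_2}{N(N-1)}.$$
The operator $\Delta_c$ is an $L^2$ contraction that annihilates functions not involving $x_c$. Hence
$$\|\Delta_1\chi(s)\|_2\le\|\chi(s)-\chi(s_0+\alpha_2)\|_2\le C/n.$$
In the same way,
$$\|\Delta_1\Delta_2\chi(s)\|_2\le\|\chi(s)-\chi(s_0+\alpha_1)-\chi(s_0+\alpha_2)+\chi(s_0)\|_2\le C\big(\|\alpha_1\alpha_2\|_2+\|\alpha_{12}\|_2\big).$$
Given $\tilde x$, the variables $\alpha_1,\alpha_2$ are independent, with second moments at most $C(1+\tilde x^2)/n^2$. Since $\mathbb E\tilde x^4\le C$, the right side is at most $C/n^2$. ∎

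### 7.2 Studentization is negligible under any dependence

The next lemma uses only the marginal conditions (A1) and (A3). In it, $\hat H$ is formed with the weights $w_j^{ab}$ just defined.

**Lemma 6.** $\mathbb E\|\hat H-H\|_{\mathrm F}^2\le CnF^2$ and $\mathbb E\big(\mathbf 1^\top(\hat H-H)\mathbf 1\big)^2\le CnF^2$.

*Proof.* If a random vector $(d_j)$ is independent of $(X_a,X_b)$, then
$$\mathbb E\Big(\sum_jX_{aj}X_{bj}d_j\Big)^2=\sum_{i,j}r_{ij}^2\,\mathbb Ed_id_j\le\sum_j\nu_j\|d_j\|_2^2.\tag{10}$$
Taking $d_j=w_j^{ab}-1$ gives $\hat H_{ab}-H_{ab}=O_2(F/\sqrt n)$, and hence the first claim.

For the second claim we use a discrete analogue of the $L^2$ bound for a double Skorokhod integral. Take the Hoeffding decomposition $w_j^{ab}-1=\sum_Ad_{j,A}^{ab}$, over sets $A\subset\{1,\dots,n\}\setminus\{a,b\}$. Put
$$f_{ab,A}=\sum_jX_{aj}X_{bj}d_{j,A}^{ab}.$$
Since $X_a$ and $X_b$ are centred, $f_{ab,A}$ lies in the Hoeffding space indexed by $A\cup\{a,b\}$. These spaces are orthogonal, and an index set of size $k+2$ arises from $\binom{k+2}2$ pairs $\{a,b\}$. By Cauchy–Schwarz and (10),
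$$\mathbb E\Big(\sum_{a<b}\sum_Af_{ab,A}\Big)^2\le\sum_{a<b}\sum_j\nu_j\sum_A\binom{|A|+2}2\|d_{j,A}^{ab}\|_2^2.$$
Because $\binom{k+2}2=1+2k+\binom k2$, the innermost sum equals
$$\|w_j^{ab}-1\|_2^2+2\sum_c\|\Delta_cw_j^{ab}\|_2^2+\sum_{c<c'}\|\Delta_c\Delta_{c'}w_j^{ab}\|_2^2.$$
By Lemma 5 this is at most $C/n$. Finally, $\sum_j\nu_j=F^2$. ∎

### 7.3 Parts (a) and (b)

We use a Lindeberg argument of the kind used in [8].

**Lemma 7.** Let $V_a$ be i.i.d. centred random vectors with finite third moments, and let $\zeta$ be a centred Gaussian vector with the same covariance. Let $B$ be a symmetric bilinear form. Put $\beta=\mathbb E|B(V_1,V_2)|^3$ and $\sigma=\|B(V_1,V_2)\|_2$. Then
$$\Big|\mathbb E\exp\Big(\frac in\sum_{a\ne b}B(V_a,V_b)\Big)-\mathbb E\exp\big(i[B(\zeta,\zeta)-\mathbb EB(\zeta,\zeta)]\big)\Big|\le\frac{C(\beta+\sigma)}{\sqrt n}.$$

*Proof.* For fixed $x$,
$$\mathbb E|B(x,\zeta)|^3\le2\big(\mathbb EB(x,V_1)^2\big)^{3/2}\le2\,\mathbb E|B(x,V_1)|^3.$$
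So replacing one or both arguments of $B(V_1,V_2)$ by independent copies of $\zeta$ leaves its third absolute moment at most $4\beta$.

Replace the $V_a$ one at a time by independent copies $\zeta_a$ of $\zeta$. The exponent is affine in the vector being replaced. Conditioning on that vector and using the Marcinkiewicz–Zygmund inequality, the linear part has third absolute moment at most $C\beta n^{-3/2}$. The Taylor terms of orders zero, one and two have the same expectations before and after the replacement. The total error is therefore at most $C\beta/\sqrt n$.

Finally, with $\zeta=n^{-1/2}\sum_a\zeta_a$,
$$\frac1n\sum_{a\ne b}B(\zeta_a,\zeta_b)=B(\zeta,\zeta)-\frac1n\sum_aB(\zeta_a,\zeta_a),$$
and the last average has variance $2\sigma^2/n$. ∎

Pass to a subsequence along which $Q_R\Rightarrow Q_\infty$, and let $\varphi$ be the characteristic function of $Q_\infty$.

The U-statistic $\|H\|_{\mathrm F}^2/(n(n-1)F^2)$ has mean one. It is an average of means of $\lfloor n/2\rfloor$ i.i.d. terms. By the von Bahr–Esseen inequality, its centred absolute moment of order $3/2$ is at most $C\,\mathbb E|H_{12}|^3/(\sqrt nF^3)$, which tends to zero by (A2). With Lemma 6, this gives
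$$\frac{\|H\|_{\mathrm F}}{nF}\to1,\qquad\frac{\|\hat H\|_{\mathrm F}}{nF}\to1\qquad\text{in probability}.\tag{11}$$

Lemma 7, with $V_a=X_a$ and $B_t=t\langle\cdot,\cdot\rangle/(\sqrt2F)$, gives
$$\mathbf 1^\top H\mathbf 1/(\sqrt2nF)\Rightarrow Q_\infty.\tag{12}$$
Part (a) follows from (11), (12) and Lemma 6.

For (b) we use Hoeffding's device of two independent randomizations [14]. Let $\hat\varphi$ be the conditional characteristic function of $g^\top Hg/(\sqrt2nF)$. Lemma 7 with $V_a=g_aX_a$ and $B_t$ gives $\mathbb E\hat\varphi(t)\to\varphi(t)$.

Now let $g'$ be an independent copy of $g$. The vector $V_a=(g_aX_a,g_a'X_a)$ has covariance $R\oplus R$. Lemma 7 with the form $B_t\oplus(-B_t)$ gives $\mathbb E|\hat\varphi(t)|^2\to|\varphi(t)|^2$. By dominated convergence,
$$\mathbb E\int|\hat\varphi(t)-\varphi(t)|^2e^{-t^2}\,dt\to0.$$
This weighted $L^2$ distance metrizes weak convergence of probability laws. So the conditional law converges to that of $Q_\infty$ in probability.

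Finally, $\mathbb E[(g^\top(\hat H-H)g)^2\mid X_1,\dots,X_n]=2\|\hat H-H\|_{\mathrm F}^2$. Lemma 6, (11) and Pólya's theorem now give (b).

### 7.4 Part (c)

Let $s_j$ be the full-sample unbiased variance of coordinate $j$, and let $w_j$ be its weight. Put
$$A_j=\frac1n\sum_a(X_{aj}^2-1),\qquad U_j=\frac1{n-1}\sum_{a\ne b}X_{aj}X_{bj}=\frac n{n-1}\big(n\bar X_j^2-1-A_j\big).$$
Then
$$n\bar X_j^2=s_j+U_j,\qquad s_j-1=A_j-U_j/n.\tag{13}$$
The eighth-moment bound gives $A_j=O_4(n^{-1/2})$ and $U_j=O_4(1)$. Applying (13) also to the reduced sample gives $s_j-s_j^{ab}=O_4(1/n)$. By (9) and Taylor's formula,
$$w_j-1=O_4(n^{-1/2}),\qquad w_j-1+A_j=O_2(1/n),\qquad w_j-w_j^{ab}=O_4(1/n).\tag{14}$$

**Numerator.** By (13), the numerator of $T$ is
$$\frac n{n-1}\Big[\sum_jU_jw_j-\frac{2p}{n-3}\Big].\tag{15}$$
That of $T_{SD}$ differs from it by $p/(n-3)=o(F)$. By (14),
$$\sum_jU_jw_j=\frac{\mathbf 1^\top H\mathbf 1}{n-1}-\sum_jU_jA_j+O_1(p/n).$$

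Put $\tau_j=\mathbb EX_{1j}^3$ and $k_{abc}=\sum_jX_{aj}X_{bj}(X_{cj}^2-1)$. Then
$$\sum_jU_jA_j=\frac{\sum_{a,b,c\text{ distinct}}k_{abc}}{n(n-1)}+2\sum_j\tau_j\bar X_j+\frac{2\sum_j\sum_{a\ne b}(X_{aj}^3-X_{aj}-\tau_j)X_{bj}}{n(n-1)}.$$
We bound the three terms in turn.

- The kernel $k_{abc}$ is completely degenerate, with $\|k_{abc}\|_2^2=\sum_{i,j}r_{ij}^2\operatorname{Cov}(X_{1i}^2,X_{1j}^2)\le CF^2$. So the first term is $O_2(F/\sqrt n)$.
- The second term is centred, with variance $4\tau^\top R\tau/n\le CFp/n$.
- The third term is a sum of $p$ degenerate U-statistics of order two, so it is $O_2(p/n)$.

Since $p=o(nF)$, all three are $o_P(F)$. By (12), both numerators, divided by $\sqrt2F$, converge in law to $Q_\infty$.

**Denominator.** Let $\mathbf X$ be the $n\times p$ data matrix, $W=\operatorname{diag}(w_j)$, $\Pi=I-\mathbf 1\mathbf 1^\top/n$ and $m=n-1$. When $w_j=1/s_j$ for all $j$, the matrix $\Pi\mathbf XW\mathbf X^\top\Pi/m$ has the same nonzero eigenvalues as $\hat R$. Therefore
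$$\hat F^2-p/m=m^{-2}\big\|\Pi(\mathbf XW\mathbf X^\top-pI)\Pi\big\|_{\mathrm F}^2.\tag{16}$$

Let $\Omega=\mathbf XW\mathbf X^\top-pI-H$. By (10) and (14),
$$\Omega_{aa}=|X_a|^2-p+O_2(p/\sqrt n),\qquad\Omega_{ab}=\hat H_{ab}-H_{ab}+O_2(p/n)=O_2(F/\sqrt n+p/n)\quad(a\neq b).$$
Hence
$$\mathbb E\|\Omega\|_{\mathrm F}^2\le C\big(n\operatorname{Var}|X_1|^2+p^2+nF^2\big)=o(n^2F^2).$$
Also $\|H-\Pi H\Pi\|_{\mathrm F}\le2|H\mathbf 1|/\sqrt n=O_2(\sqrt nF)$. By (11), the quantity (16) equals $F^2(1+o_P(1))$. Since $p/m\le F^2/m$, the same holds for $\hat F^2$. Slutsky's lemma proves (c).

### 7.5 Part (d)

Take $p=n^2$ i.i.d. coordinates from a fixed standardized law with bounded support, bounded density and third moment $\tau\ne0$. Then $F=n$ and $p=nF$, and all the other hypotheses of (c) hold.

By (9) and (13), $w_j=1-A_j+U_j/n+A_j^2+O_2(n^{-3/2})$. Direct computation gives
$$\mathbb EU_j=\mathbb EU_jA_j=0,\qquad\mathbb EU_j^2=\frac{2n}{n-1},\qquad\mathbb EU_jA_j^2=\frac{2\tau^2}n.$$
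So $\mathbb EU_jw_j=(2+2\tau^2)/n+O(n^{-3/2})$.

The variables $U_jw_j$ are i.i.d., with variance tending to $2$ and bounded fourth moments. By Lyapunov's theorem, (15) divided by $\sqrt2n$ converges in law to $N(\sqrt2\tau^2,1)$. Thus $\mathbb P(T\le0)\to\Phi(-\sqrt2\tau^2)<\frac12$, whereas $\mathbb P(Q_I\le0)\to\frac12$. ∎
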